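\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\setlist[enumerate,1]{label={\rm(\roman*)}, ref={\rm\roman*}}

\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\cS}{\mathscr S}
\newcommand{\cO}{\mathscr O}
\newcommand{\cH}{\mathcal{HH}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Log}{\mathscr Log}
\newcommand{\lra}{\longrightarrow}

\title{Hochschild homology for log schemes via germs along the diagonal}
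\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Olsson's results on Hochschild and cyclic homology for
log schemes, and more generally for flat morphisms from algebraic spaces to
algebraic stacks. Everything is read off from one cyclic sheaf of rings on the
small \'etale site: the germs of functions along the diagonals of the fiber
powers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim in this note is to simplify the construction of Hochschild and cyclic
homology for log schemes in \cite{Ols}, and the proof of their main properties.
We keep Olsson's point of view, in which a log scheme is a scheme over a stack of
log structures. We replace his descent construction by an explicit complex.

\subsection{}
In \cite{Ols} the Hochschild complex is descended from a hypercover of the stack
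and shown to be independent of that hypercover. It is then related to
differential forms by means of an auxiliary site. Two other treatments of this
complex are available. Hablicsek, Herr, and Leonardi \cite{HHL} study log smooth
schemes over a field of zero or large characteristic, using Artin fans and
formality of derived intersections. Stahl \cite{Sta} extends the complex to
derived stacks by $\infty$-categorical methods and equips it with an HKR
filtration. For Rognes' version of log Hochschild homology, which is different in
general, parallel results appear in \cite{BLPO1,BLPO2}.

\subsection{}\label{P:setting}
Let $k$ be a ring, and let $f\colon X\to\cS$ be a flat morphism from an algebraic
space to an algebraic stack over $k$. By the \emph{log case} we mean that
$\cS=\Log_{(k,M_k)}$ and that $f$ classifies a log flat morphism of fine log
schemes $(X,M_X)\to(\Sp(k),M_k)$. In that case smoothness of $f$ means log
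smoothness, and $\Omega^\bullet_{X/\cS}$ is the log de Rham complex (see
Section~\ref{S:log}).

We will define a complex $P=P_{X/\cS}$ of $\cO_X$-modules, with homology sheaves
$\cH_n$, and $k$-modules $HH_n(X/\cS)=H^{-n}(X,P)$ and $HC_n(X/\cS)$. The
following theorem collects \cite[Section~1.4 and Theorem~4.2]{Ols}.

\begin{thm}\label{T:main}
\leavevmode
\begin{enumerate}
\item\label{i1} $\cH_*$ is a graded commutative algebra, and $\cH_0=\cO_X$.

\item\label{i2} A Connes operator $B\colon\cH_n\to\cH_{n+1}$ makes $\cH_*$ a
differential graded algebra, and there is a natural isomorphism
$\epsilon_1\colon\Omega^1_{X/\cS}\to\cH_1$ with $\epsilon_1(da)=Ba$. In the log
case, $\epsilon_1$ is induced by a natural log derivation extending
$B\colon\cO_X\to\cH_1$.

\item\label{i3} The map $\epsilon_1$ extends to a morphism of differential graded
algebras $\epsilon\colon(\Omega^\bullet_{X/\cS},d)\to(\cH_*,B)$, which is an
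isomorphism if $f$ is smooth.

\item\label{i4} There is a long exact sequence
\[
\cdots\to HH_m(X/\cS)\to HC_m(X/\cS)\to HC_{m-2}(X/\cS)\to HH_{m-1}(X/\cS)\to\cdots.
\]

\item\label{i5} Let $X$ be affine and $f$ smooth, and put
$\Omega^n=\Gamma(X,\Omega^n_{X/\cS})$. There is a spectral sequence converging to
$HC_{p+q}(X/\cS)$ with $E^1_{pq}=\Omega^{q-p}$ for $q\ge p\ge0$ and $E^1_{pq}=0$
otherwise. If $k$ is a $\mathbb Q$-algebra, it degenerates at $E^2$, and
\[
HC_m(X/\cS)\simeq\Omega^m/d\Omega^{m-1}\oplus
\bigoplus_{i\ge1}H^{m-2i}_{\mathrm{dR}}(X/\cS).
\]

\item\label{i6} The sheaves $\cH_n$ are quasi-coherent. If
$\Delta\colon X\to X\times_\cS X$ is the diagonal, there is a natural isomorphism
$P\simeq\cO_X\otimes^{\mathbf L}_{\Delta^{-1}\cO_{X\times_\cS X}}\cO_X$.
\end{enumerate}
Under the finiteness hypotheses of \cite{Ols}, these objects agree with the ones
defined there, and for trivial log structures with those of \cite{Wei,WG}.
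\end{thm}

\begin{rem}
In \cite[Section~1.4]{Ols} the first summand in \eqref{i5} is printed as
$\Omega^m$. The quotient is what appears on the $E^2$-page in
\cite[Section~9.2]{Ols}, and it is necessary, since
$HC_1(\mathbb Q[t]/\mathbb Q)=0$.
\end{rem}

\subsection{}
The term $P_n$ is the sheaf of germs of functions along the diagonal of the
$(n+1)$-fold fiber power of $X$ over $\cS$. Its definition involves no choices,
and the product and the Connes operator are given on it by the usual formulas.
Moreover, $P_1$ contains the ideal $J$ of the diagonal, so a form in
$\Omega^1_{X/\cS}=J/J^2$ is already represented by a Hochschild cycle. We
therefore do not need a universal property of the de Rham complex to define
$\epsilon$. It was this universal property that required the site of
\cite[Section~6]{Ols}.

The proof of \eqref{i1}--\eqref{i6} uses no hypercovers, cohomological descent, or
derived geometry. Nor does it quote the classical HKR theorem or the \'etale base
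change theorem of \cite{WG}. Besides the formalism of simplicial rings and cyclic
modules, it takes one fact from the Hochschild theory of rings, namely the Leibniz
rule for $B$. A hypercover appears only in Section~\ref{S:compare}, where we match
our definition with the original one.

\subsection{}
Localizing Hochschild chains at the diagonal is an old idea. Teleman \cite{Tel}
does this for smooth manifolds. Yekutieli \cite{Yek} uses formal completions for
separated schemes of finite type, and our Section~\ref{S:diag} adapts his bar
resolution argument. Calaque, Rossi, and Van den Bergh \cite{CRV} use jets for Lie
algebroids. Olsson himself describes his complex by functions on fiber powers when
$\cS$ has affine diagonal \cite[Section~5]{Ols}. We also use Loday's functors on
finite sets \cite{Lod89}, derived sections of mixed complexes as in Keller
\cite{Kel}, the Koszul argument going back to \cite{HKR}, and the map $\mu$ of
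Loday and Quillen \cite{LQ}. What we add is the observation that \'etale germs
work over an arbitrary algebraic stack, and that taking them as the definition
makes the descent machinery unnecessary.

\subsection{Conventions}
Algebraic spaces and stacks are as in \cite{SP}. No Noetherian or separation
hypotheses are imposed before Section~\ref{S:compare}. Sheaves live on small
\'etale sites, so stalks of structure sheaves are strict henselizations. Complexes
are indexed homologically, and $[n]=\{0,\dots,n\}$.

\section{Stacks, log schemes, and differentials}\label{S:log}

This section fixes notation and recalls standard facts.

\subsection{}\label{P:powers}
For a nonempty finite set $I$, let $X^I$ be the $I$-fold fiber power of $X$ over
$\cS$. It is an algebraic space. A point of $X^I$ is a family $(x_i)_{i\in I}$ of
points of $X$ together with a transitive system of isomorphisms between the
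$f(x_i)$. Thus $X^I$ is a contravariant functor of $I$. Write $p_i\colon X^I\to X$
for the projections and $\Delta_I\colon X\to X^I$ for the diagonal.

The map $\Delta=\Delta_{[1]}$ is a section of $p_0$, hence a base change of the
diagonal of $p_0$, hence unramified. So \'etale locally on source and target it is
a closed immersion of affine schemes \cite[\emph{\'Etale Morphisms of
Schemes}]{SP}. Strict henselization commutes with quotients. Consequently, for a
morphism of algebraic spaces $T\to X^{[1]}$ and a geometric point $z$ of
$Z=X\times_{X^{[1]}}T$, we have
\begin{equation}\label{E:stalk}
\cO_{X,z}\otimes_{\cO_{X^{[1]},z}}\cO_{T,z}=\cO_{Z,z}.
\end{equation}

\subsection{}\label{P:models}
A \emph{local model} $A/R$ of $f$ consists of a smooth morphism $\Sp(R)\to\cS$ and
an \'etale morphism $\Sp(A)\to X\times_\cS\Sp(R)$. The resulting maps
$\Sp(A)\to X$ are smooth and jointly surjective.

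Put $J=\ker(\Delta^{-1}\cO_{X^{[1]}}\to\cO_X)$. Then $\Omega^1_{X/\cS}=J/J^2$,
with $da=p_1^*a-p_0^*a$. This quasi-coherent sheaf pulls back to $\Omega^1_{A/R}$
on every local model. The differential of $\Omega^\bullet_{X/\cS}$ is the unique
one compatible with the differentials of all the $\Omega^\bullet_{A/R}$.

\subsection{}
The stack $\Log_{(k,M_k)}$ classifies fine log structures on $k$-schemes equipped
with a map from the pullback of $M_k$. It is algebraic, and a fine log scheme over
$(k,M_k)$ is log flat or log smooth exactly when its classifying map is flat or
smooth \cite[Theorems~1.1 and~4.6]{Ols03}.

In the log case, $X^{[1]}$ carries a tautological isomorphism
$p_1^*M_X\simeq p_0^*M_X$. The two pullbacks of a local section $m$ of $M_X$ agree
along $\Delta$, so $p_1^*m=u_m\cdot p_0^*m$ for a unique $u_m\in1+J$. The next
lemma is the usual description of log differentials (compare \cite{Kat}).

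\begin{lem}\label{L:log}
In the log case, $\Omega^\bullet_{X/\cS}$ is the log de Rham complex, with
$\dlog m$ the class of $u_m-1$.
\end{lem}

\begin{proof}
For a quasi-coherent sheaf $E$, let $r_0\colon X[E]\to X$ be the spectrum of the
square-zero extension $\cO_X\oplus E$, with log structure $r_0^*M_X$. Log
derivations $(D,\delta)$ into $E$ correspond to retractions $r\colon X[E]\to X$ of
log schemes over $(k,M_k)$, via $r^*a=a+Da$ and $r^*m=(1+\delta m)\,r_0^*m$. Such
an $r$ is automatically strict. It therefore amounts to a morphism
$X[E]\to X^{[1]}$ extending $\Delta$ with first component $r_0$, that is, to a
linear map $J/J^2\to E$. Hence $(d,\,m\mapsto u_m-1)$ is the universal log
derivation.

To identify the differentials it remains to see that $\dlog m$ is closed in
$\Omega^\bullet_{X/\cS}$. On a local model the log structure comes from $\Sp(R)$,
so locally $m$ is a unit $v$ times a section from $\Sp(R)$. Then $u_m$ becomes
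$p_1^*v/p_0^*v$, and $\dlog m$ becomes the closed form $dv/v$.
\end{proof}

\section{Definition of Hochschild homology}\label{S:def}

\subsection{}
Put
\[
P(I)=\Delta_I^{-1}\cO_{X^I},\qquad P_n=P([n]).
\]
This is a covariant functor from nonempty finite sets to sheaves of commutative
$k$-algebras on $X$. It is natural in $f$ and commutes with \'etale localization
on $X$. For $\varphi\colon[n]\to[m]$ and $g\in P_n$, we denote $\varphi_*g\in P_m$
by $g(x_{\varphi(0)},\dots,x_{\varphi(n)})$.

Like any functor on nonempty finite sets, $P$ is a cyclic object
\cite[Section~6.4]{Lod}. For $g\in P_n$, the faces $d_i$, degeneracies $s_i$,
signed cyclic operator $t$, and extra degeneracy $s$ are
\begin{gather*}
d_ig=g(x_0,\dots,x_i,x_i,\dots,x_{n-1})\quad(i<n),\qquad
d_ng=g(x_0,\dots,x_{n-1},x_0),\\
s_ig=g(x_0,\dots,\widehat{x_{i+1}},\dots,x_{n+1}),\\
tg=(-1)^ng(x_1,\dots,x_n,x_0),\qquad sg=g(x_1,\dots,x_{n+1}).
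\end{gather*}
As for every cyclic module \cite[Section~2.5]{Lod}, the operators
\[
b=\sum_{i=0}^n(-1)^id_i,\qquad B=(1-t)\,s\,(1+t+\dots+t^n)
\]
satisfy $b^2=B^2=bB+Bb=0$. In other words, $(P,b,B)$ is a \emph{mixed complex}.
The faces and degeneracies fix $x_0$, so $P$ is a simplicial $\cO_X$-algebra via
$p_0$.

\begin{defn}
The \emph{Hochschild complex} of $X/\cS$ is $P_{X/\cS}=(P,b)$. Its homology
sheaves are denoted by $\cH_n$, and $HH_n(X/\cS)=H^{-n}(X,P)$.
\end{defn}

\subsection{}\label{P:shuffle}
The shuffle product makes the chain complex of a simplicial commutative ring,
functorially, a graded commutative differential graded algebra in which odd
elements have square zero \cite[Sections~5--6]{EM}. For $g_1,\dots,g_n\in P_1$ it
is given by
\begin{equation}\label{E:shuffle}
g_1*\dots*g_n=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\,
g_{\sigma(1)}(x_0,x_1)\cdots g_{\sigma(n)}(x_0,x_n).
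\end{equation}
Since $d_0=d_1$ on $P_1$, the map $b\colon P_1\to P_0=\cO_X$ is zero. This proves
Theorem~\ref{T:main}\eqref{i1}.

\section{Relation with the diagonal}\label{S:diag}

\subsection{}
Let $F_n=P_{n+1}$, viewed as a $P_1$-algebra via $g\mapsto g(x_0,x_{n+1})$. The
operators $d_i$ and $s_i$ with $0\le i\le n$ make $F$ a simplicial $P_1$-algebra,
augmented by $F_0=P_1\to\cO_X$. Write $b'$ for its differential. The remaining
faces $d_{n+1}\colon F_n\to P_n$ form a morphism of simplicial rings $F\to P$.

\begin{prop}\label{P:bar}
The complex $F$ is a flat resolution of $\cO_X$ over $P_1$, and $F\to P$ induces
an isomorphism $\cO_X\otimes_{P_1}F\simeq P$.
\end{prop}

\begin{proof}
The identities $d_0s=\mathrm{id}$ and $d_{i+1}s=sd_i$ show that $s$ contracts the
augmented complex. The projection $(p_0,p_{n+1})\colon X^{[n+1]}\to X^{[1]}$ is
flat because $f$ is, so $F_n$ is flat over $P_1$. Its base change along $\Delta$
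is $X^{[n]}$, mapped to $X^{[n+1]}$ by $(x_0,\dots,x_n,x_0)$. The last assertion
now follows on stalks from \eqref{E:stalk}.
\end{proof}

\subsection{}\label{P:tor}
Recall flat base change for $\Tor$. Let $D\to D'$ be a flat ring map, $A$ a
quotient of $D$, and $A'=D'\otimes_DA$. A flat resolution of $A$ over $D$ then
becomes a flat resolution of $A'$ over $D'$, so
\begin{equation}\label{E:tor}
A'\otimes^{\mathbf L}_A(A\otimes^{\mathbf L}_DA)\simeq
A'\otimes^{\mathbf L}_{D'}A'.
\end{equation}
This isomorphism is induced by any $D$-linear map of flat resolutions lying over
$A\to A'$.

Apply this to an \'etale local form $\Sp(A)\hookrightarrow\Sp(D)$ of $\Delta$,
with $D'$ a stalk of $P_1$. By Proposition~\ref{P:bar}, the restriction of $\cH_n$
to $\Sp(A)$ is the quasi-coherent sheaf associated to $\Tor^D_n(A,A)$. Together
with that proposition, this proves Theorem~\ref{T:main}\eqref{i6}.

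\begin{prop}\label{P:bc}
\leavevmode
\begin{enumerate}
\item\label{bc1} Let $\cS'\to\cS$ be a flat morphism of algebraic stacks, let $Y$
be an algebraic space \'etale over $X'=X\times_\cS\cS'$, and let
$\pi\colon Y\to X$ be the projection. Then $\pi^*P_{X/\cS}\to P_{Y/\cS'}$ is a
quasi-isomorphism.

\item\label{bc2} Let $Y=\Sp(A)$ be flat over $S=\Sp(R)$, and let $C(A/R)$ be the
classical Hochschild complex, with terms $A^{\otimes_R(n+1)}=\Gamma(Y^{[n]},\cO)$.
Then $\cO_Y\otimes_AC(A/R)\to P_{Y/S}$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
We check that at each geometric point of $Y$ both maps are instances of
\eqref{E:tor}.

In \eqref{bc1}, let $D\to D'$ be the map on stalks induced by the flat morphism
$Y\times_{\cS'}Y\to X^{[1]}$. The base change of this morphism along $\Delta$ is
$Y\times_{X'}Y$, in which the diagonal $Y$ is open. So $D'\otimes_D\cO_X=\cO_Y$ on
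stalks by \eqref{E:stalk}. The map of resolutions is $F_{X/\cS}\to F_{Y/\cS'}$.

In \eqref{bc2}, let $D=A\otimes_RA$ and let $D'$ be its strict henselization. The
map of resolutions goes from the classical bar resolution, with terms
$A^{\otimes_R(n+2)}$, to $F_{Y/S}$.
\end{proof}

\begin{cor}\label{C:transfer}
For each local model $A/R$, pullback defines a map
$\Gamma(X,\cH_n)\to HH_n(A/R)$. These maps respect products and $B$, and they are
jointly injective as $A/R$ varies.
\end{cor}

\begin{proof}
Put $Y=\Sp(A)$ and $S=\Sp(R)$. The maps
$\pi^{-1}P_{X/\cS}\to P_{Y/S}\leftarrow C(A/R)$ are morphisms of cyclic rings, so
they respect products and $B$. By Proposition~\ref{P:bc} they identify
$\Gamma(Y,\pi^*\cH_n)$ with $HH_n(A/R)$. Finally, a section of a quasi-coherent
sheaf that vanishes on a smooth cover is zero.
\end{proof}

\section{The differential graded algebra structure}

\subsection{}\label{P:eps}
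Proposition~\ref{P:bar} gives an exact sequence $F_2\to F_1\to J\to0$. Tensoring
it with $\cO_X$ over $P_1$, we get an isomorphism
\[
\cH_1=P_1/bP_2\xrightarrow{\ \sim\ }J/J^2.
\]
For $g\in J$, the element $\tilde g=g(x_0,x_1)$ of $F_1=P_2$ lifts $g\in P_1$, and
\[
b'\tilde g=g(x_0,x_0)-g(x_0,x_1)=-g.
\]
So this isomorphism sends the class $[g]$ to $-g$. Hence $g\mapsto[g]$ defines an
$\cO_X$-linear isomorphism $\epsilon_1\colon\Omega^1_{X/\cS}\to\cH_1$. By
Section~\ref{P:shuffle} it extends uniquely to a morphism of graded
$\cO_X$-algebras $\epsilon\colon\Omega^\bullet_{X/\cS}\to\cH_*$, natural in $f$.

For $a\in\cO_X$ we have $Ba=a(x_1)+a(x_0)$, and $a(x_0)\in P_1$ is the boundary of
$a(x_0)\in P_2$. Thus $Ba=[a(x_1)-a(x_0)]=\epsilon_1(da)$ in $\cH_1$. In the log
case, Lemma~\ref{L:log} shows that $\epsilon_1$ is induced by the log derivation
$(B,\,m\mapsto[u_m-1])$.

\begin{prop}\label{P:connes}
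The operator $B$ is a graded derivation of $\cH_*$, and $B\epsilon=\epsilon d$.
\end{prop}

\begin{proof}
These are identities between local sections of $\cH_*$. By
Corollary~\ref{C:transfer}, applied to spaces \'etale over $X$, we may check them
in $HH_*(A/R)$. For a commutative $R$-algebra $A$, the operator $B$ is a graded
derivation for the shuffle product on $HH_*(A/R)$; see
\cite[Corollary~4.3.4]{Lod}, which goes back to \cite{Rin}. Since $B^2=0$, it
follows that
\[
B\epsilon(a_0\,da_1\cdots da_n)=B(a_0\,Ba_1\cdots Ba_n)=Ba_0\cdots Ba_n
=\epsilon(da_0\cdots da_n).\qedhere
\]
\end{proof}

\begin{prop}[HKR isomorphism]\label{P:hkr}
If $f$ is smooth, then $\epsilon$ is an isomorphism.
\end{prop}

\begin{proof}
We work on stalks. Since $\Delta$ is a section of the smooth morphism $p_0$, the
ideal $J$ is generated by relative \'etale coordinates $g_1,\dots,g_r$. The Koszul
algebra $K=\bigwedge_{P_1}(e_1,\dots,e_r)$, with differential $e_i\mapsto-g_i$, is
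then a free resolution of $\cO_X$. By Section~\ref{P:eps}, $e_i\mapsto\tilde g_i$
defines a morphism of differential graded $P_1$-algebras $K\to F$. It is a
morphism of flat resolutions of $\cO_X$, so $\cO_X\otimes_{P_1}K\to P$ is a
quasi-isomorphism. The source is $\bigwedge(J/J^2)$ with zero differential. The
induced map on homology is multiplicative and sends $e_i$ to $[g_i]$, so it is
$\epsilon$.
\end{proof}

This proves Theorem~\ref{T:main}\eqref{i2} and \eqref{i3}.

\section{Cyclic homology and the SBI sequence}

\subsection{}\label{P:mixed}
For a mixed complex $M$, let $CC(M)$ be the complex with terms
$CC(M)_m=\bigoplus_{p\ge0}M_{m-2p}$ and differential $b+B$, where $B$ lowers $p$
by one. There is an exact sequence
\begin{equation}\label{E:sbi}
0\lra M\lra CC(M)\lra CC(M)[2]\lra0.
\end{equation}
The increasing filtration by $p$ is bounded below and exhaustive. It gives a
convergent spectral sequence
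\begin{equation}\label{E:ss}
E^1_{pq}=H_{q-p}(M)\ \ (p\ge0)\quad\Longrightarrow\quad H_{p+q}(CC(M)),
\qquad d^1=B.
\end{equation}
In particular, $CC$ preserves quasi-isomorphisms.

A mixed complex of sheaves is a differential graded module over
$\Lambda=k[B]/(B^2)$, and as such it has a K-injective resolution
\cite[\emph{Differential Graded Sheaves}]{SP}. This resolution stays K-injective
when $B$ is forgotten, because $\Lambda\otimes_k-$ preserves acyclic complexes.
Derived direct images of mixed complexes are therefore mixed complexes whose
underlying complexes are the usual derived direct images.

\begin{defn}
The \emph{cyclic homology} of $X/\cS$ is $HC_m(X/\cS)=H_m(CC(R\Gamma(X,P)))$.
\end{defn}

\subsection{}
Theorem~\ref{T:main}\eqref{i4} is the homology sequence of \eqref{E:sbi}. If $X$
is affine and $f$ is smooth, then $P$ has finitely many nonzero homology sheaves
$\Omega^n_{X/\cS}$, and they have no higher cohomology. So $HH_n(X/\cS)=\Omega^n$,
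and \eqref{E:ss} is the spectral sequence of Theorem~\ref{T:main}\eqref{i5}, with
$d^1=d$.

\subsection{}
For the degeneration we extend to germs the classical map
$a_0\otimes\dots\otimes a_n\mapsto a_0\,da_1\cdots da_n$. The decomposition
$\Omega^1_{X^I/\cS}=\bigoplus_ip_i^*\Omega^1_{X/\cS}$ grades
$\Delta_I^{-1}\Omega^\bullet_{X^I/\cS}$ by $\mathbb N^I$. As on any fiber product,
$d=\sum_i\partial_i$, where the graded derivation $\partial_i$ raises the $i$th
degree by one; this can be checked over a smooth cover of $\cS$ by schemes.
Comparing degrees in $d^2=0$, and in $d\varphi_*=\varphi_*d$ for a map of finite
sets $\varphi$, gives
\begin{equation}\label{E:chain}
\partial_i^2=0,\qquad\partial_i\partial_j=-\partial_j\partial_i,\qquad
\partial_j\varphi_*=\sum_{\varphi(i)=j}\varphi_*\partial_i.
\end{equation}
Write $\omega|_X$ for the pullback of a form along the diagonal, so that
$(\varphi_*\omega)|_X=\omega|_X$. Define
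\[
\mu\colon P_n\lra\Omega^n_{X/\cS},\qquad
\mu(g)=(\partial_1\cdots\partial_ng)|_X.
\]

\begin{lem}\label{L:mu}
In degree $n$ we have $\mu b=0$, $\ \mu B=(n+1)\,d\mu$, and $\mu\epsilon=n!$.
\end{lem}

\begin{proof}
We use \eqref{E:chain} throughout. Let $g\in P_n$. Put
$w_i=(\partial_1\cdots\widehat{\partial_i}\cdots\partial_ng)|_X$ for
$1\le i\le n$, and $w_0=w_{n+1}=0$. Then $\mu(d_ig)=w_i+w_{i+1}$ for
$0\le i\le n$, so the alternating sum $\mu(bg)$ vanishes.

Next, $\mu(sg)=(\partial_0\cdots\partial_ng)|_X=d\mu(g)$. The middle expression is
unchanged when $g$ is replaced by $tg$, since an $(n+1)$-cycle has sign $(-1)^n$.
Also $\mu ts=0$, because $tsg$ does not involve $x_1$. Hence $\mu B=(n+1)\,d\mu$.

Finally, let $g_1,\dots,g_n\in J$. The form $(\partial_1g_i)|_X$ is the class
$\bar g_i$ of $g_i$ in $J/J^2$. So $\mu$ sends each of the $n!$ signed terms of
\eqref{E:shuffle} to $\bar g_1\wedge\dots\wedge\bar g_n$.
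\end{proof}

\subsection{}
Let $k$ be a $\mathbb Q$-algebra and $f$ smooth. By Lemma~\ref{L:mu} and
Proposition~\ref{P:hkr}, the maps $\mu/n!$ form a quasi-isomorphism of mixed
complexes
\[
(P,b,B)\lra(\Omega^\bullet_{X/\cS},0,d).
\]
If $X$ is affine, the mixed complex $R\Gamma(X,P)$ is therefore quasi-isomorphic
to $(\Omega^\bullet,0,d)$. For the latter, $CC$ is the direct sum over $j\ge0$ of
the truncated complexes $\Omega^0\to\dots\to\Omega^j$, with $\Omega^n$ in degree
$2j-n$ and column $p=j-n$. Each summand occupies the single row $q=j$, so
\eqref{E:ss} degenerates at $E^2$. In degree $m$, the summand $j=m$ contributes
$\Omega^m/d\Omega^{m-1}$, and the summand $j=m-i$ with $i\ge1$ contributes
$H^{m-2i}_{\mathrm{dR}}(X/\cS)$. This completes the proof of
Theorem~\ref{T:main}\eqref{i5}.

\begin{rem}
The chain map $\mu\colon P\to\bigoplus_n\Omega^n_{X/\cS}[n]$ is $\cO_X$-linear
over any $k$. By Lemma~\ref{L:mu} it is a quasi-isomorphism whenever $f$ is smooth
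of relative dimension at most $r$ and $r!$ is invertible in $k$. This recovers the
formality of the Hochschild complex (compare \cite{HHL,Yek}).
\end{rem}

\section{Comparisons}\label{S:compare}

It remains to prove the last sentence of Theorem~\ref{T:main}. We now impose the
hypotheses of \cite{Ols}. In particular, $X$ is Noetherian and finite-dimensional.
We use two standard facts about a possibly unbounded complex $K$ with
quasi-coherent homology \cite[\emph{Derived Categories of Spaces}]{SP}. For $U$
affine, $H^{-n}(U,K)=\Gamma(U,\mathscr H_n(K))$. If $K$ lies in nonnegative
homological degrees, then $H^j(X,K)=0$ for $j\gg0$.

\subsection{}
Olsson's definitions \cite[Sections~3 and~8]{Ols} start from a smooth hypercover
$S_\bullet\to\cS$ by affine schemes. (Shrinking $\cS$ to a quasi-compact open
neighborhood of $f(X)$ does not change $P$.) Let $\pi\colon X_\bullet\to X$ be its
base change, and let $\cC$ be the sheafification on $X_\bullet$ of the classical
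Hochschild complexes relative to $S_\bullet$. His Hochschild complex is the object
with quasi-coherent homology whose pullback is $\cC$. By Proposition~\ref{P:bc},
both maps in
\[
\pi^*P_{X/\cS}\lra P_{X_\bullet/S_\bullet}\longleftarrow\cC
\]
are quasi-isomorphisms, so this object is $P_{X/\cS}$. His product and Connes
operator on $\cH_*$ are the classical ones on local models. They therefore agree
with ours by Corollary~\ref{C:transfer}, and so does $\epsilon$.

Cohomological descent says that $K\simeq R\pi_*\pi^*K$ when $K$ has quasi-coherent
homology \cite[\emph{Simplicial Spaces}]{SP}. So the morphisms of mixed complexes
\[
R\Gamma(X,P_{X/\cS})\lra R\Gamma(X_\bullet,P_{X_\bullet/S_\bullet})
\longleftarrow R\Gamma(X_\bullet,\cC)=:M
\]
are quasi-isomorphisms. Olsson defines cyclic homology by taking derived sections
of the $(b,B)$-bicomplex of $\cC$ column by column, and then forming the product
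total complex of a representative bounded below in homological degree. The first
step yields the $(b,B)$-bicomplex of $M$. Since $H_m(M)=0$ for $m\ll0$, we may
truncate $M$ so that $M_m=0$ for $m\ll0$. The product total complex then equals
$CC(M)$, and the two definitions agree.

\subsection{}
If the log structures are trivial, then $X^I$ is the fiber power over $k$, so
$P=P_{X/k}$. Let $\cC$ now denote the Zariski sheafification of the classical
Hochschild complex, and let $\rho$ be the projection from the \'etale to the
Zariski topos. The morphism of mixed complexes $\cC\to R\rho_*P$ is a
quasi-isomorphism, by Proposition~\ref{P:bc}\eqref{bc2} applied to affine opens.
Hence $HH_*(X/k)$ is the Zariski hypercohomology of $\cC$, which is the definition
in \cite{WG}.

In \cite{Wei}, cyclic homology is the Zariski hypercohomology of $CC(\cC)$. The
natural map
\[
CC(R\Gamma(X_{\mathrm{Zar}},\cC))\lra R\Gamma(X_{\mathrm{Zar}},CC(\cC))
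\]
is a quasi-isomorphism on the first $p$ columns, for every $p$. On both sides the
remaining columns have no homology in degrees below $2p-\dim X$. Letting $p$ grow,
we see that the map is a quasi-isomorphism. This finishes the proof of
Theorem~\ref{T:main}.\qed

\end{document}
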